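\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\Lambda}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\al}{\mathfrak{L}}
\newcommand{\Reg}{\mathfrak{Reg}_{\mathrm{ac}}}
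\newcommand{\Bg}{\mathbf{g}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Anticyclotomic main conjectures via Cramer's rule]{Anticyclotomic $p$-ordinary main conjectures\\ via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"uy\"ukboduk and Lei on the anticyclotomic Iwasawa theory of twists of a $p$-ordinary modular form, in the definite and the indefinite case. Using only the Euler system over $\QQ$, we show that the Beilinson--Flach class is a multiple of the vector of maximal minors of a single matrix. Both cases then follow by expanding a determinant to first order. As in the original proof, the passage from divisibilities to equalities rests on Eisenstein congruence bounds, which are quoted and not reproved.
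\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an imaginary quadratic field, with quadratic character $\eta$, and let $p\geq5$ be a prime that splits in $K$ as $\fp\fp^c$. The prime $\fp$ is singled out by a fixed embedding $\overline\QQ\hookrightarrow\mathbb C_p$. Write $K_\infty$, $K_\cyc$ and $D_\infty$ for the $\ZZ_p^2$-extension, the cyclotomic $\ZZ_p$-extension and the anticyclotomic $\ZZ_p$-extension of $K$, and $\Gamma$, $\Gamma^\cyc$, $\Gamma^\ac$ for their Galois groups.

Let $f\in S_k(\Gamma_0(N))$ be a $p$-ordinary newform of even weight without complex multiplication; if $k=2$, suppose that $p\nmid N$. Let $\alpha$ be a ring class character of $K$. We take coefficients in a sufficiently large finite extension $L$ of $\QQ_p$, with valuation ring $\fo$, and put
\[
\LL=\fo[[\Gamma]],\qquad \LL_\ac=\fo[[\Gamma^\ac]],\qquad \RR=\LL[1/p],\qquad \RR_\ac=\LL_\ac[1/p].
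\]
If $\gamma_\cyc$ generates $\Gal(K_\infty/D_\infty)$ and $t=\gamma_\cyc-1$, then $\LL=\LL_\ac[[t]]$. The $\alpha$-branch $\al\in\RR$ of the $p$-adic $L$-function of Hida and Perrin-Riou has an expansion
\[
\al\equiv\al_0+\al_1\cdot\frac{t}{\log_p\chi_\cyc(\gamma_\cyc)}\pmod{t^2},\qquad \al_0,\al_1\in\RR_\ac .
\]

Anticyclotomic main conjectures compare these coefficients with the dual Greenberg Selmer group $\fX=\fX(f\otimes\alpha/D_\infty)$. In the definite case the relevant coefficient is $\al_0$, and the first results are those of Bertolini--Darmon \cite{BD}, extended to higher weight by Chida--Hsieh \cite{CH}. In the indefinite case it is $\al_1$, and the regulator $\Reg$ of a $\LL_\ac$-adic height pairing intervenes; see Perrin-Riou \cite{PR87}, Howard \cite{Ho} and Castella \cite{Ca} for weight two, and Agboola--Howard \cite{AH} for CM curves. B\"uy\"ukboduk and Lei treated the two cases together by means of Beilinson--Flach elements. Our purpose is to simplify the proof of their result, whose hypotheses are recalled at the end of this introduction.

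\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{thm:main}
Assume \textup{\textbf{(H.Im.)}}, \textup{\textbf{(H.Dist.)}}, \textup{\textbf{(H.SS.)}}, \textup{\textbf{(H.nEZ.)}} and $\alpha(\fp)\neq\alpha(\fp^c)$. Suppose that $N=p^aN^+N^-$, where the primes dividing $N^+$ split in $K$ and $N^-$ is a square-free product of inert primes.

\smallskip\noindent\textup{\textbf{(i)}} Let $N^-$ have an odd number of prime factors. Then $\al_0$ belongs to the ideal $\Char(\fX)\RR_\ac$, and it generates this ideal.

\smallskip\noindent\textup{\textbf{(ii)}} Let $N^-$ have an even number of prime factors. Then $\al_0=0$, the $\LL_\ac$-module $\fX$ has rank one, and
\[
\al_1\in\Reg\cdot\Char(\fX_{\rm tor})\RR_\ac .
\]
If moreover $N$ is square-free, \textup{\textbf{(wt-2)}} holds and $\overline\rho_f$ ramifies at some prime dividing $N^-$, then $\al_1$ generates this ideal.
\end{theorem}

An ordinary newform of weight $k>2$ on $\Gamma_0(N)$ has $p\nmid N$. So $N$ is always prime to $p\,{\rm disc}(K)$, and the conditions of this kind listed in \cite{BL} are automatic.

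\begin{remark}\label{rem:scope}
The two assertions that an element \emph{generates} an ideal need lower bounds for Selmer groups. We use the same ones as \cite{BL}, where they are attributed to Skinner--Urban and Wan, and record them as Theorem~\ref{thm:eis}. The printed theorems of those authors are less general than the form in which \cite{BL} applies them (Remark~\ref{rem:printed}), and we do not close that gap. In this sense the two generation statements are conditional, here as in \cite{BL}. The rest of Theorem~\ref{thm:main} is independent of Theorem~\ref{thm:eis}.
\end{remark}

Here is the argument. Over $\LL$, the Selmer complex which is relaxed at $\fp$ and ordinary at $\fp^c$ is given by an $n\times(n+1)$ matrix. Its kernel contains the Beilinson--Flach class $z$ and, by Cramer's rule, the vector $w$ of maximal minors. Kolyvagin's bound at single characters of $\Gamma$ says that the ratio $e=z/w$ has no poles, so $e\in\RR$. By the explicit reciprocity law, $\al$ is $e$ times the determinant of the Greenberg Selmer complex. The two cases of the theorem are the constant and the linear term of this identity in $t$.

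Three parts of \cite{BL} thereby disappear.
\begin{itemize}
\item No Euler system over $K$ is constructed. This removes the patching of CM Hida families of varying level and the asymmetric norm relations of \cite[\S\S3.2--3.3]{BL}, which extend \cite{LLZ2}. Kolyvagin systems are used once, over a discrete valuation ring.
\item The comparison of Selmer groups along $D_\infty$, the analysis of pseudo-null submodules and the Rubin-style formula of \cite[\S\S3.4--3.6]{BL} are replaced by the Smith normal form.
\item The non-vanishing theorems of Chida--Hsieh and Hsieh are not used. Part (i) needs no such input. For (ii) a qualitative statement suffices, and we deduce it directly from the theorems of Waldspurger and Ratner.
\end{itemize}

Several ideas are borrowed. Proving divisibilities by specialization is the method of Mazur--Rubin \cite[\S5.3]{MR} and Ochiai \cite{Oc}, and Euler systems with a local condition at $p$ appear in \cite[\S12]{KLZ} and \cite{BL}. That one Beilinson--Flach class links two main conjectures is exploited in \cite{BL,Ca}, following Wan, and later in \cite{BSTW,Xu}. Reading a regulator off the leading term of a determinant goes back to Perrin-Riou and Schneider; we follow Nekov\'a\v r \cite[\S11]{Ne}, see also Sano \cite{San}. Our non-vanishing proof transposes to the real place Vatsal's use of Ratner's theorem \cite{Va,CV}. It is an archimedean analogue of Hida's linear independence argument \cite{Hi10}, which gives much finer results modulo $p$, under further local hypotheses, in \cite{Hs,Bu}. For recent work on related main conjectures we refer to Longo--Pati--Vigni \cite{LPV} (higher weight, by congruences) and Castella--Sano \cite[Appendix A]{CS} (twists of elliptic curves).

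\subsection*{Notation and hypotheses}
Let $\rho_f$ be Deligne's representation, and let $T_f$ be a stable lattice in its self-dual twist. Locally at $p$ it has a submodule $F^+T_f$ with rank one quotient $F^-T_f$. The Galois action on $F^-T_f$ is $\chi_\cyc^{1-k/2}$ times the unramified character sending arithmetic Frobenius to the unit root $\lambda$ of the Hecke polynomial. Put $T=T_f\otimes\alpha^{-1}$, with reduction $\overline T$, and
\[
\TT=T\otimes\LL^\iota,\qquad \TT^\ac=\TT/t\TT,
\]
where $G_K$ acts on $\LL^\iota$ by the inverse of the tautological character. Let $\ff$ be the conductor of $\alpha$. The hypotheses are as follows.

\smallskip
\noindent\textbf{(H.Im.)} A conjugate of ${\rm SL}_2(\ZZ_p)$ lies in $\rho_f(G_\QQ)$.

\noindent\textbf{(H.Dist.)} The reductions of $F^+T_f$ and $F^-T_f$ are not isomorphic.

\noindent\textbf{(H.SS.)} The ray class number of $K$ modulo $\ff$ is not divisible by $p$.

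\noindent\textbf{(H.nEZ.)} $H^0(K_{\fp^c},F^-\overline T)=0$.

\noindent\textbf{(wt-2)} $k\equiv2\pmod{p-1}$, and the weight two member of the Hida family through $f$ has $U_p$-eigenvalue different from $\pm1$.

\smallskip
The first four are in force throughout. By \textbf{(H.SS.)}, the order of $\alpha$ is prime to $p$, so $\alpha(\fp)$ and $\alpha(\fp^c)$ remain distinct in the residue field. The condition \textbf{(H.nEZ.)} is written as a congruence in \cite{BL}. The normalization of the Artin map there is immaterial, because complex conjugation exchanges the theorem for $\alpha$ with the theorem for $\alpha^{-1}$.

We make explicit a convention that is tacit in \cite{BL}: the conductor $\ff$ is prime to $Np$. Some such convention is needed, since ramification of $\alpha$ at $N^-$ can change the sign of the functional equation. Outside Theorem~\ref{thm:eis}, coprimality to $N$ is used only to determine that sign. Using a larger modulus than $\ff$ would only multiply $\al$ by Euler factors, which preserves the containments.

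Pontryagin duals are denoted by $(\ )^\vee$ and are taken $\LL$-linearly. A module that is not torsion has characteristic ideal $0$.

\section{The analytic theory}

\subsection{The two $p$-adic $L$-functions}\label{sec:Lp}
Let $\Gamma_\fp$ be the Galois group of the $\ZZ_p$-extension of $K$ unramified outside $\fp$. As $p$ is prime to the class number, $\Gamma=\Gamma_\fp\times\Gamma^\cyc$. This makes $\LL_\fp=\fo[[\Gamma_\fp]]$ a subring of $\LL$ that maps isomorphically onto $\LL_\ac$. Consider the CM Hida family
\[
\Bg=\sum_{(\mathfrak a,\ff\fp)=1}\alpha(\mathfrak a)[\mathfrak a]\,q^{N\mathfrak a}\in\LL_\fp[[q]],
\]
and let $0\ne\cH\in\LL_\fp$ be its congruence power series. Hida attaches two Rankin--Selberg $p$-adic $L$-functions to $f$ and $\Bg$, according to which of the two forms has the larger weight. Centring the cyclotomic variable at $k/2$, we have
\[
\al=L_p(f,\Bg)\in\RR,\qquad \al':=\cH\cdot L_p(\Bg,f)\in\RR .
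\]
We need two qualitative consequences of their interpolation formulae; see \cite{Hi88,PR88,Lo} and \cite[\S\S2.7, 7.7]{KLZ}.

\smallskip
\noindent\textbf{(I.1)} If $\chi$ is a character of $\Gamma^\ac$ of finite order, then $\al(\chi)$ is a multiple of $L(f\otimes\alpha\chi/K,k/2)$.

\smallskip
\noindent\textbf{(I.2)} Let $\chi$ be an unramified Hecke character of infinity type $(-m,m)$ whose $p$-adic avatar factors through $\Gamma^\ac$. If $m\ge k/2$, $(p-1)\mid m$ and $\cH(\chi)\neq0$, then $\al'(\chi)$ is a non-zero multiple of $L(f\otimes\alpha\chi/K,k/2)$.

\smallskip
In \textbf{(I.2)}, the family $\Bg$ specializes to the ordinary stabilization of a newform of weight $2m+1>k$ and level prime to $p$. The Euler factors in the interpolation formula are non-zero at the centre by the Weil bounds.

\subsection{Root numbers and non-vanishing}
For a ring class character $\psi$, let $S(\psi)$ be the set of places $q$ of $\QQ$ at which the local root number of $f\times\theta_\psi$ is $-\eta_q(-1)$. The global sign is $\epsilon(f\otimes\psi/K)=(-1)^{\#S(\psi)}$. The set $S(\psi)$ contains $\infty$ and no split prime, and $S(\alpha)=\{\infty\}\cup\{q\mid N^-\}$; see \cite[\S1.1]{CV}. A finite order character $\chi$ of $\Gamma^\ac$ is trivial at all non-split places, so $S(\alpha\chi)=S(\alpha)$.

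Put $G^+={\rm PSL}_2(\bR)$.

\begin{lemma}\label{lem:ratner}
Let $\Xi_1,\dots,\Xi_r$ be pairwise non-commensurable lattices in $G^+$, and let $\phi_i$ be a continuous function on $\Xi_i\backslash G^+$. If $\sum\phi_i=0$ on $G^+$, then every $\phi_i$ is constant.
\end{lemma}

\begin{proof}
Consider the orbit of the base point of $\prod\Xi_i\backslash G^+$ under the diagonal copy of $G^+$, a group generated by unipotents. By Ratner's theorem \cite{Ra}, its closure is the orbit of a closed connected subgroup $J$ containing the diagonal, and $J\cap\prod\Xi_i$ is a lattice in $J$. The Lie algebra of $J$ is $\mathfrak{sl}_2\otimes E$ for a unital subalgebra $E\subset\bR^r$. Hence $J$ is the product of the diagonals attached to the blocks of a partition of $\{1,\dots,r\}$. If $i\neq j$ were in one block, $\Xi_i\cap\Xi_j$ would be a lattice. So the orbit is dense, and $\sum\phi_i(g_i)=0$ for all $(g_1,\dots,g_r)$.
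\end{proof}

\begin{proposition}\label{prop:nonvan}
Suppose that $\epsilon(f\otimes\alpha/K)=-1$. Let $\chi_0$ be an unramified character of $\bA_K^\times/K^\times\bA_\QQ^\times$ that is non-trivial at infinity. Then $L(f\otimes\alpha\chi_0^j/K,k/2)\neq0$ for infinitely many $j>0$.
\end{proposition}

\begin{proof}
Let $\mathbf S$ be the torus $K^\times/\QQ^\times$, and let $U$ be the maximal compact subgroup of $\mathbf S(\bA_{\rm fin})$. Since $\chi_0$ may be replaced by any positive power, it is enough to find one $j$, and we may assume $\chi_0(U)=1$. Then $\chi_0$ maps $X=\mathbf S(\QQ)\backslash\mathbf S(\bA)/U$ onto the circle, with finite kernel $Z$. Suppose that the $L$-value vanishes for every $j>0$.

The finite places in $S(\alpha)$ are even in number, so they form the ramification set of an indefinite quaternion algebra $B\supset K$. Let $\pi$ be the Jacquet--Langlands transfer of $f$ to $G=B^\times/\QQ^\times$; the identity component of $G(\bR)$ is $G^+$. By Tunnell and Saito \cite{Tu,Sai}, each finite component $\pi_q$ has a non-zero $(K_q^\times,\alpha_q^{-1})$-equivariant functional. As $U$ is compact, there is a vector $\varphi_{\rm fin}\ne0$ on which $U$ acts by $\alpha^{-1}$. The restriction of $\pi_\infty$ to $G^+$ is a sum of two discrete series, whose weights under the circle $\mathbf S(\bR)$ are all positive and all negative, respectively. Take a weight vector $\varphi_\infty\neq0$ in the one whose weights have sign opposite to that of $\chi_0$, and put $\varphi=\varphi_\infty\otimes\varphi_{\rm fin}$.

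For $g\in G^+$, consider the periods $\int_X\varphi(sg)\,\alpha\chi_0^j(s)\,ds$. They vanish for $j\le0$ because of the weights. They vanish for $j>0$ by Waldspurger's theorem \cite{Wal}, according to which a non-zero toric period forces the central value to be non-zero. Fourier inversion on the circle $X/Z$ gives
\begin{equation}\label{eq:relation}
\sum_{\zeta\in Z}\alpha(\zeta)\,\varphi(s\zeta g)=0\qquad(s\in\mathbf S(\bA),\ g\in G^+),
\end{equation}
where we have chosen representatives of $Z$ in $\mathbf S(\bA)$, including $1$.

Fix $s$. The function $g\mapsto\varphi(s\zeta g)$ is left invariant under the conjugate by $(s\zeta)_\infty$ of a congruence subgroup of $G(\QQ)\cap G^+$. The commensurator of a congruence subgroup is $G(\QQ)\cap G^+$ \cite{Bo}. So the lattice attached to $\zeta$ is commensurable with the one attached to $1$ only if $\zeta_\infty\in\mathbf S(\QQ)$. In that case the class of $\zeta$ lies in $\mathbf S(\bA_{\rm fin})/U$, which embeds in $X$ and is torsion-free, and therefore $\zeta=1$.

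Now collect the terms of \eqref{eq:relation} by commensurability class. Lemma~\ref{lem:ratner} shows that $g\mapsto\varphi(sg)$ is constant, and the constant is $0$ because $\varphi_\infty$ has non-zero weight. Thus $\varphi$ vanishes on $G(\QQ)\mathbf S(\bA)G^+$. By strong approximation and the equality $\nrd(B^\times)=\QQ^\times$, this set is dense in the kernel of $\eta\circ\nrd$. It follows that $(\eta\circ\nrd)\cdot\varphi=-\varphi$. Hence $\pi\cong\pi\otimes\eta$ and $f$ has complex multiplication, a contradiction.
\end{proof}

\begin{corollary}\label{cor:analytic}
In the situation of Theorem~\ref{thm:main}\textup{(ii)}, $t$ divides $\al$ and does not divide $\al'$.
\end{corollary}

\begin{proof}
A non-zero element of $\RR_\ac$ has finitely many zeros. The first claim therefore follows from \textbf{(I.1)}, since all the signs are $-1$.

For the second, let $h$ be the class number, and put $\chi_0(\mathfrak a)=(y/\bar y)^{\pm6(p-1)}$ when $\mathfrak a^h=(y)$. The sign is chosen to give infinity type $(-m,m)$ with $m>0$. The $p$-adic avatar of $\chi_0$ takes values in $1+p\ZZ_p$, so it factors through $\Gamma^\ac$. Apply Proposition~\ref{prop:nonvan} and \textbf{(I.2)} to the powers of $\chi_0$, noting that $\cH\not\equiv0\pmod t$.
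\end{proof}

\section{Iwasawa theory}

\subsection{Selmer structures and Selmer complexes}

\begin{defn}
For $?\in\{\Gr,+,+-\}$, define submodules $\TT^?_v\subset\TT$ at the primes $v\mid p$ by
\[
(\TT^?_\fp,\TT^?_{\fp^c})=(F^+\TT,F^+\TT),\quad(\TT,F^+\TT),\quad(\TT,0),
\]
respectively. The Selmer structure $\cF_?$ is given by the image of $H^1(K_v,\TT_v^?)$ for $v\mid p$ and by the unramified classes elsewhere. Let $C_?$ be the corresponding Selmer complex \cite[\S6.1]{Ne}.
\end{defn}

Let $A$ be $\LL$, $\LL_\ac$, or the valuation ring of a finite extension of $L$ equipped with a continuous $\fo$-algebra map from $\LL$. The same definitions apply to $\TT_A=\TT\otimes_\LL A$, and we put
\[
\fX_?(A)=H^1_{\cF_?^*}(K,\TT_A^\vee(1))^\vee,\qquad\text{so that }\fX=\fX_\Gr(\LL_\ac).
\]
For $v\nmid p$ we have $\TT_A^{I_v}=T^{I_v}\otimes A$. Consequently $C_?$ is perfect, and the Selmer complex of $\TT_A$ is $C_?(A)=C_?\otimes^{\mathbf L}_\LL A$. Its $H^1$ is $H^1_{\cF_?}(K,\TT_A)$ whenever $H^0(K_v,(\TT/\TT^?_v)\otimes A)=0$ for both $v\mid p$. This holds for $A=\LL,\LL_\ac$, and by \textbf{(H.nEZ.)} it holds for every $A$ when $?=+$. Poitou--Tate duality \cite[Theorem 6.3.4]{Ne} gives an exact sequence
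\begin{equation}\label{eq:PT}
0\longrightarrow\fX_?(A)\longrightarrow H^2(C_?(A))\longrightarrow\bigoplus_{v\mid p}H^2(K_v,\TT^?_v)\otimes_\LL A .
\end{equation}

\begin{lemma}\label{lem:local}
Let $v\mid p$.

\noindent\textup{\textbf{(i)}} For every height one prime $P$ of $\LL$, we have $\RG(K_v,F^\pm\TT)_P\cong\LL_P[-1]$. In particular $H^2(K_v,\TT_v^?)$ is pseudo-null.

\noindent\textup{\textbf{(ii)}} A power of $p$ annihilates $H^2(K_v,F^+\TT^\ac)$.
\end{lemma}

\begin{proof}
By local duality, $H^2(K_v,Y)$ is the module of coinvariants of $Y(-1)$.

(i) The decomposition group of $v$ is open in $\Gamma$. So a quotient of $\LL$ over which $F^\pm\TT$ or $F^\pm\TT(-1)$ becomes trivial is finite over $\fo$, and $\LL/P$ is not. Over the residue field of $P$, the complex therefore has no cohomology in degrees $0$ and $2$. Its Euler characteristic is $-1$.

(ii) Write $v^h=(y)$. In $\Gamma^\ac$ we have $\rec_v(y)\rec_{v^c}(y)=1$ and $\rec_{v^c}(y)=\rec_v(\bar y)^{-1}$, so $\rec_v(y/\bar y)$ is trivial there. As $y/\bar y=p^h\bar y^{-2}$, this element acts on $F^+\TT^\ac(-1)$ by a root of unity times $(\lambda^h\bar y^{2-k})^{\pm1}$. This scalar has complex absolute value $p^{\pm h/2}$, so it is not $1$.
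\end{proof}

Since $\overline T$ is irreducible of dimension two, $H^0(K,\overline T)=H^0(K,\overline T^\vee(1))=0$. Thus the reduction of $C_?$ modulo the maximal ideal has cohomology only in degrees $1$ and $2$, and $C_?$ is represented by a map of finite free modules in these degrees. By the Euler characteristic formulae, the difference of their ranks is $2-\sum_{v\mid p}{\rm rank}(\TT/\TT^?_v)$. So $C_\Gr$ and $C_{+-}$ are given by square matrices, while
\[
C_+\cong\bigl[\LL^{n+1}\xrightarrow{\ \Phi\ }\LL^n\bigr].
\]

\begin{defn}
Let $\Delta$ and $\Delta'$ be the determinants of the matrices representing $C_\Gr$ and $C_{+-}$. Let $w\in\LL^{n+1}$ be the vector of signed maximal minors of $\Phi$, so that
\begin{equation}\label{eq:cramer}
\Phi w=0,\qquad \det\begin{pmatrix}\Phi\\ u\end{pmatrix}=u\cdot w\quad\text{for every row vector }u .
\end{equation}
\end{defn}

By \eqref{eq:PT} and Lemma~\ref{lem:local}(i), $\Delta$ and $\Delta'$ generate the characteristic ideals of $\fX_\Gr(\LL)$ and $\fX_{+-}(\LL)$.

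\subsection{Beilinson--Flach elements over $\QQ$}
Put $\MM=\Ind_K^\QQ\TT$. Its restriction to $G_{\QQ_p}$ is the sum of a copy of $\TT$ for $\fp$ and one for $\fp^c$. Let $\MM^{--}$ be the quotient $F^-\TT$ of the second copy.

\begin{theorem}[Kings--Loeffler--Zerbes]\label{thm:KLZ}
There is an Euler system of classes $z_m\in H^1(\QQ(\mu_m),\MM)$, indexed by the square-free $m$ prime to a fixed integer, with the following properties.

\noindent\textup{\textbf{(i)}} Each $z_m$ has trivial image in $H^1(\QQ(\mu_m)\otimes\QQ_p,\MM^{--})$.

\noindent\textup{\textbf{(ii)}} There are $\RR$-linear maps
\[
\col:H^1(K_\fp,F^-\TT)[1/p]\to\RR,\qquad \col':H^1(K_{\fp^c},F^+\TT)[1/p]\to\RR
\]
that send the localizations of $z:=z_1\in H^1(K,\TT)$ to unit multiples of $\al$ and $\al'$. The map $\col$ is injective with pseudo-null cokernel.
\end{theorem}

These are results of \cite{KLZ} for the Hida family through $f$, specialized at $f$, and the family $\Bg$. The classes are those of \S8.1, part (i) is Proposition 8.1.7, and part (ii) combines Theorems 8.2.3 and 8.2.8, Proposition 10.1.1 and Theorem 10.2.2, applied to both orderings of the families. Three comments explain the translation.

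First, $\Bg$ is residually irreducible and $p$-distinguished, because $\alpha(\fp)\not\equiv\alpha(\fp^c)$. Its Galois module is therefore free of rank two \cite[\S7.2]{KLZ} and determined by its trace. So it is $\Ind_K^\QQ(\alpha^{-1}\otimes\LL_\fp^\iota)$, whose unramified quotient at $p$ is the summand for $\fp^c$. Tensoring with $T_f$ and the cyclotomic variable gives $\MM$.

Second, the norm relations are put in standard form as in \cite[\S7.3]{LLZ1} and \cite[\S9.6]{Ru00}. This affects neither $z_1$ nor (i).

Third, the reciprocity law contains a factor depending on an auxiliary integer $b$, called $c$ in \cite{KLZ}. Take $b\equiv1$ modulo $6$ and the tame levels, and $b\not\equiv0,1\pmod p$. The factor then reduces to $b^2-b$ in the residue field, so it is a unit.

For $v\nmid p$, every class in $H^1(K_v,\TT)$ is unramified, since $\Fr_v$ has infinite order in $\Gamma$. Together with (i), this shows that
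\[
z\in H^1(C_+)=\ker\Phi\subset\LL^{n+1}.
\]

\subsection{The Euler system argument}
We use the following results of \cite{MR}: Theorem 3.2.4 and Appendix A for (a), and Theorem 5.2.2 with Proposition 5.2.9 for (b). Kolyvagin systems are meant in the generalized sense of \cite[\S3.1]{MR}.

\begin{theorem}[Mazur--Rubin]\label{thm:MR}
Let $(\cO,\fm)$ be the valuation ring of a finite extension of $\QQ_p$, with $p\geq5$. Let $M$ be a $G_\QQ$-representation that is finite free over $\cO$, unramified almost everywhere and residually absolutely irreducible. Suppose that $G_{\QQ(\mu_{p^\infty})}$ contains an element acting as $-1$ and an element $\tau$ with $M/(\tau-1)M\cong\cO$. Suppose also that, for almost all $\ell$, the maps $\Fr_\ell^{p^j}-1$ are injective on $M$ for all $j\geq 0$.

\noindent\textup{\textbf{(a)}} An Euler system for $M$ gives a Kolyvagin system $\kappa$ for the canonical Selmer structure, with the same bottom class. Its members are linear combinations of Kolyvagin's derivative classes.

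\noindent\textup{\textbf{(b)}} Let $\cF$ be a Selmer structure of core rank one for which all the quotients $H^1(\QQ_\ell,M)/H^1_\cF(\QQ_\ell,M)$ are torsion-free. If $\kappa$ is a Kolyvagin system for $\cF$ with $\kappa_1\ne0$, then
\[
\length H^1_{\cF^*}(\QQ,M^\vee(1))\le\max\{j:\kappa_1\in\fm^jH^1_\cF(\QQ,M)\}.
\]
\end{theorem}

\begin{proposition}\label{prop:ES}
There is an element $e\in\RR$ such that $z=e\,w$.
\end{proposition}

\begin{proof}
We may assume $z\neq0$. Let $\mathfrak d$ be the Fitting ideal of $\bigoplus_{v\mid p}H^2(K_v,\TT_v^+)$. By Lemma~\ref{lem:local}(i), it lies in no height one prime. Fix $0\neq\delta\in\mathfrak d$ and the valuation ring $(\cO,\fm)$ of a finite extension of $L$. Let $\nu$ be its normalized valuation, extended to vectors by taking the minimum. We shall prove that there is a constant $C$ such that
\begin{equation}\label{eq:bound}
\nu(w(x))\le\nu(z(x))+2\nu(\delta(x))+C
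\end{equation}
for a dense set of points $x$ in $\Hom(\LL,\cO)\cong\fm\times\fm$.

For almost all $\ell$, the elements $\det(\Fr_\ell^{p^j}-1\mid\MM)$ are non-zero, by the Weil bounds at the trivial character. We take $x$ at which none of these elements vanishes, and at which $\delta$ and $z$ do not vanish. Such points are dense by Baire's theorem. Put $M=\MM\otimes_x\cO$ and $M^{--}=\MM^{--}\otimes_x\cO$. Since $\MM$ includes the cyclotomic variable, the classes $z_m$ give an Euler system for $M$.

\smallskip\noindent\emph{Step 1: the image of Galois.}
The group ${\rm SL}_2(\ZZ_p)$ is perfect, so in a suitable basis of $T_f$ it lies in the image of $G_{K^{\rm ab}}$. Now $M=T_f\otimes\Ind_K^\QQ\psi$ for a character $\psi\equiv\alpha^{-1}\pmod\fm$, and $G_{K^{\rm ab}}$ acts trivially on $\Ind\psi$ and on $\mu_{p^\infty}$. This provides an element acting as $-1$. It also shows that $\overline T_f\otimes\overline\alpha^{\pm1}$ are absolutely irreducible $G_K$-modules. They are not isomorphic, because an isomorphism would be a scalar and $\overline\alpha^2\ne1$. Hence $M/\fm M$ is absolutely irreducible.

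Choose $\tau_0\notin G_K$ in the inertia group of a prime that ramifies in $K$. It acts trivially on $T_f$ and on $\mu_{p^\infty}$. We have $\psi(\tau_0^2)=\alpha^{-1}(\tau_0^2)=1$, as $\alpha$ is a ring class character, so $\tau_0$ has eigenvalues $1$ and $-1$ on $\Ind\psi$. Let $\sigma\in G_{K^{\rm ab}}$ act on $T_f$ by $\mathsf u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $\tau=\tau_0\sigma$ acts on $M$ by $\mathsf u\oplus(-\mathsf u)$, and $M/(\tau-1)M\cong\cO$. So Theorem~\ref{thm:MR}(a) gives a Kolyvagin system $\kappa$ with $\kappa_1=z(x)$.

\smallskip\noindent\emph{Step 2: the local condition at $p$.}
Let $\cF$ be the canonical Selmer structure away from $p$, and let $H^1_\cF(\QQ_p,M)$ be the kernel of
\[
r:H^1(\QQ_p,M)\longrightarrow H^1(\QQ_p,M^{--}).
\]
The target of $r$ is torsion-free by \textbf{(H.nEZ.)}. The cokernel of $r$ embeds in $H^2(K_{\fp^c},F^+\TT)\otimes_x\cO$, so $\delta(x)$ kills it. We claim that $\delta(x)\kappa$ is a Kolyvagin system for $\cF$.

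Consider a member $\kappa_m\in H^1(\QQ,M/dM)$ of $\kappa$, where $0\ne d\in\cO$. By Theorem~\ref{thm:KLZ}(i), the image of a derivative class in $H^1(\QQ_p,M^{--}/d)$ becomes zero over an abelian $p$-extension. By \textbf{(H.nEZ.)}, $M^{--}/d$ has no invariants over such an extension, so restriction is injective. Hence $\kappa_m$ maps to zero in $H^1(\QQ_p,M^{--}/d)$.

The canonical local condition says that ${\rm loc}_p\,\kappa_m$ lifts to some $y\in H^1(\QQ_p,M)$. We have just seen that $r(y)$ is divisible by $d$. Therefore $\delta(x)r(y)=d\,r(y')$ for some $y'$. Then $\delta(x)y-dy'$ lies in $H^1_\cF(\QQ_p,M)$ and lifts $\delta(x)\,{\rm loc}_p\,\kappa_m$, which proves the claim.

\smallskip\noindent\emph{Step 3: the bound.}
Under Shapiro's lemma, $\cF$ agrees with $\cF_+$ at $p$. At $v\nmid p$ it is the saturation of $\cF_+$, and the index is at most $\#H^1(I_v,T\otimes\cO)_{\rm tor}$, which is independent of $x$. So the Selmer groups for $\cF$ and $\cF_+$ differ by bounded amounts, as do the dual Selmer groups.

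The complex $C_+(\cO)$ is given by the matrix $\Phi(x)$. The last term of \eqref{eq:PT} has length at most $\nu(\delta(x))$, and in particular $\cF$ has core rank $(n+1)-n=1$. The cokernel of $\Phi(x)$ has length $\nu(w(x))$. Its kernel is saturated in $\cO^{n+1}$, so $z(x)$ is divisible in it exactly by $\fm^{\nu(z(x))}$. Theorem~\ref{thm:MR}(b), applied to $\delta(x)\kappa$, now gives \eqref{eq:bound}.

\smallskip\noindent\emph{Step 4: absence of poles.}
By \eqref{eq:bound} we have $w\neq0$. So $\ker\Phi$ has rank one, and $z=(a/b)w$ with $a,b\in\LL$ coprime. The inequality becomes
\[
\nu(b(x))\le\nu(\delta(x)^2a(x))+C,
\]
and by continuity this holds at every $x\in\Hom(\LL,\cO)$. Thus $\delta a$ vanishes at every zero of $b$, for every $\cO$. The ring $\RR$ is Jacobson and its maximal ideals are the kernels of such points $x$. Hence any prime factor of $b$ in $\RR$ divides $\delta a$, and so divides $\delta$. As $\delta\in\mathfrak d$ was arbitrary, there is no such factor, and $b\in\RR^\times$.
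\end{proof}

\subsection{The two-variable divisibilities}

\begin{proposition}\label{prop:twovar}
\textup{\textbf{(i)}} We have $\al\RR=e\Delta\RR$ and $\al'\in e\Delta'\RR$.

\noindent\textup{\textbf{(ii)}} If $t\nmid\Delta'$, then $\fX$ has rank at most one.
\end{proposition}

\begin{proof}
By construction there are exact triangles
\[
C_\Gr\to C_+\to\RG(K_\fp,F^-\TT),\qquad C_{+-}\to C_+\to\RG(K_{\fp^c},F^+\TT).
\]
Localize at a height one prime $P$ of $\RR$. By Lemma~\ref{lem:local}(i), both third terms become $\RR_P[-1]$, so the maps to them are given by row vectors $u$ and $u'$. Hence $C_\Gr$ and $C_{+-}$ are represented at $P$ by $\left(\begin{smallmatrix}\Phi\\u\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\Phi\\u'\end{smallmatrix}\right)$. By \eqref{eq:cramer}, $\Delta=u\cdot w$ and $\Delta'=u'\cdot w$ up to units of $\RR_P$.

The two localizations of $z=ew$ are $u\cdot z$ and $u'\cdot z$, that is, $e\Delta$ and $e\Delta'$ up to units. At $P$, the maps $\col$ and $\col'$ are endomorphisms of $\RR_P$, and the first is bijective. So Theorem~\ref{thm:KLZ}(ii) gives (i) at every $P$, and hence in the factorial ring $\RR$.

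For (ii), take $P=(t)$. If $u'\cdot w$ is a unit at $P$, then $\Phi$ has rank $n$ modulo $t$. So $\left(\begin{smallmatrix}\Phi\\u\end{smallmatrix}\right)$ has corank at most one modulo $t$, and we conclude by \eqref{eq:PT}.
\end{proof}

\subsection{The $\LL_\ac$-adic height pairing and descent}
Multiplication by $t$ gives an exact sequence $0\to\LL_\ac\to\LL/t^2\to\LL_\ac\to0$, and hence a Bockstein map
\[
\beta:H^1(C_\Gr(\LL_\ac))\longrightarrow H^2(C_\Gr(\LL_\ac)).
\]
Let $\TT^\dagger=\Hom(\TT^\ac,\LL_\ac)(1)$. This is the analogue of $\TT^\ac$ for $\alpha^{-1}$, with module structure twisted by the involution of $\LL_\ac$. Up to a non-zero constant, Nekov\'a\v r's cyclotomic height pairing is
\[
\mathfrak h:H^1_{\cF_\Gr}(K,\TT^\ac)\otimes H^1_{\cF_\Gr}(K,\TT^\dagger)\to\LL_\ac,\qquad \mathfrak h(x,y)=\langle\beta(x),y\rangle,
\]
where $\langle\ ,\ \rangle$ is the global duality pairing \cite[\S11.1]{Ne}. By Shapiro's lemma and \cite[\S11.3]{Ne}, it is the limit of the classical height pairings over the layers of $D_\infty/K$, which is the description used in \cite{BL}. By definition, $\Reg=\Char(\coker\mathfrak h)$.

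\begin{lemma}\label{lem:descent}
Write $\Delta\equiv\Delta_0+\Delta_1t\pmod{t^2}$ with $\Delta_i\in\LL_\ac$. Then $\Delta_0$ generates $\Char(\fX)\RR_\ac$. If $\fX$ has rank one, then $\Delta_1$ generates $\Reg\cdot\Char(\fX_{\rm tor})\RR_\ac$.
\end{lemma}

\begin{proof}
Let $A_0+A_1t+\cdots$ be the matrix representing $C_\Gr$, of size $s$ say. We work over the principal ideal domain $\RR_\ac$. By \eqref{eq:PT} and Lemma~\ref{lem:local}(ii), $\fX[1/p]=\coker A_0$, which gives the first claim.

The map $\beta:\ker A_0\to\coker A_0$ is induced by $A_1$. Global duality identifies $H^1_{\cF_\Gr}(K,\TT^\dagger)[1/p]$ with $\Hom(\coker A_0,\RR_\ac)$. Indeed, the local conditions at $p$ are exact orthogonal complements, and the error terms at $v\nmid p$ come from the finite groups $H^1(I_v,T)_{\rm tor}$; see \cite[Theorem 6.3.4 and \S7.6]{Ne}.

If $\fX$ has rank one, choose bases of source and target in which
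\[
A_0={\rm diag}(d_1,\dots,d_{s-1},0),\qquad d_i\neq0,
\]
and let $a$ be the $(s,s)$ entry of $A_1$. Then $d_1\cdots d_{s-1}$ generates $\Char(\fX_{\rm tor})\RR_\ac$, and $a$ generates the image of $\mathfrak h$. Finally,
\[
\det(A_0+A_1t)\equiv d_1\cdots d_{s-1}\,a\,t\pmod{t^2}.\qedhere
\]
\end{proof}

Let $e_0\in\RR_\ac$ be the reduction of $e$ modulo $t$. The next result contains all of Theorem~\ref{thm:main} except the two generation statements.

\begin{theorem}\label{thm:exact}
\textup{\textbf{(i)}} We have $\al_0\RR_\ac=e_0\cdot\Char(\fX)\RR_\ac$.

\noindent\textup{\textbf{(ii)}} If $N^-$ has an even number of prime factors, then $\al_0=0$, $e_0\ne0$, the module $\fX$ has rank one, and
\[
\al_1\RR_\ac=e_0\cdot\Reg\cdot\Char(\fX_{\rm tor})\RR_\ac .
\]
\end{theorem}

\begin{proof}
For (i), reduce $\al\RR=e\Delta\RR$ modulo $t$ and apply Lemma~\ref{lem:descent}.

For (ii), Corollary~\ref{cor:analytic} gives $\al_0=0$ and $t\nmid\al'$. Since $e\Delta'$ divides $\al'$, we get $e_0\neq0$ and $t\nmid\Delta'$. By (i), the module $\fX$ is not torsion, so its rank is one by Proposition~\ref{prop:twovar}(ii). Now $\Delta_0=0$, and comparing linear terms in $\al\RR=e\Delta\RR$ gives $\al_1\RR_\ac=e_0\Delta_1\RR_\ac$. Lemma~\ref{lem:descent} finishes the proof.
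\end{proof}

\subsection{From divisibilities to equalities}
It remains to see that $e$ is a unit. This is the role of Eisenstein congruences \cite{SU,Wan15,Wan20}, which we quote in the generality in which \cite[\S3.5]{BL} imports them.

\begin{theorem}[Skinner--Urban, Wan; see Remark~\ref{rem:printed}]\label{thm:eis}
\ 

\noindent\textup{\textbf{(i)}} Under the hypotheses of Theorem~\ref{thm:main}\textup{(i)}, $\Char(\fX_\Gr(\LL))\subset\al\RR$.

\noindent\textup{\textbf{(ii)}} Under all the hypotheses of Theorem~\ref{thm:main}\textup{(ii)}, $\Char(\fX_{+-}(\LL))\subset\al'\RR$.
\end{theorem}

The normalizations are matched as in \cite{BL}. Wan's function is $L_p(\Bg,f)$ times an anticyclotomic Katz $p$-adic $L$-function. After a faithfully flat extension of scalars, the latter generates the same ideal as $\cH$, by \cite{HT,Ru91}.

The function $\mathcal L$ of Skinner--Urban interpolates the same values as $\al$, up to a constant and $p$-adic units, at the sufficiently ramified finite order twists of $\chi_\cyc^{k/2-1}$; compare \cite[Theorem 12.7]{SU} with \cite{Hi88,Lo}. Their bound says that $\mathcal L$ divides $\Delta$, which divides $\al$. If $\mathcal L\neq0$, then $\al/\mathcal L\in\RR$ has constant absolute value at those twists where $\mathcal L$ does not vanish. Such an element is a unit. Indeed, a non-unit of $\LL$ that is prime to $p$ has absolute value less than $1$ everywhere, but its absolute value tends to $1$ along suitable sequences of these twists.

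\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
In case (i), if $\Delta=0$, then $\al_0$ and $\Char(\fX)$ both vanish. Otherwise $e\Delta\mid\al\mid\Delta$ shows that $e\in\RR^\times$. In case (ii) we know that $\Delta'\neq0$, and $e\Delta'\mid\al'\mid\Delta'$ again shows that $e\in\RR^\times$. So $e_0$ is a unit, and Theorem~\ref{thm:exact} gives both generation statements.
\end{proof}

\begin{remark}\label{rem:printed}
We have not found Theorem~\ref{thm:eis} in this generality in the original sources. The main theorems of \cite{SU,Wan15} are stated for the trivial branch and under additional hypotheses. Theorem 1.1 of \cite{Wan20} allows other branches, but it imposes local root number conditions at the non-split primes, and it requires a split conductor for the comparison with $\cH$. Theorem 1.2 of \cite{Wan20} concerns weight two and the trivial branch; see \cite{CLW} for other branches in weight two. A reader who does not grant Theorem~\ref{thm:eis} should treat it as a hypothesis for the two generation statements. Theorem~\ref{thm:exact} holds without it, and identifies their possible failure with the single factor $e_0$.
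\end{remark}

\end{document}
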